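\documentclass[aps,pre,onecolumn,a4paper]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{An Exact Formula for the Joint Statistics of the Currents\\ in the Multispecies TASEP with Open Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the totally asymmetric exclusion process (TASEP) with open boundaries, with any number of colours of particles and any number of trapped defects, each defect having its own two hopping rates. We prove a parametric formula for the generating function of the joint cumulants of all the currents. It holds for every system size and all positive boundary and defect rates, and it is symmetric in these rates. The formula of Lazarescu and Mallick is the case of one colour and no defect. We also obtain the cumulants of large systems in each phase. In the maximal current phase, about $\sqrt L$ second class particles are enough to change the fluctuations, and many more turn them into those of a ring of $2L$ sites.
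\end{abstract}

\maketitle

\section{Introduction}

A conductor placed between two reservoirs carries a fluctuating current. The open TASEP is one of the few interacting models in which these fluctuations can be calculated at finite size. Its mean current \cite{DEHP} and diffusion constant \cite{DEM} were found by the Matrix Ansatz, and the generating function of the cumulants in the low and high density phases of a large system by the Bethe Ansatz \cite{dGE}. Lazarescu and Mallick \cite{LM} conjectured a parametric formula for this function at all sizes and all boundary rates.

The model with one species is now well understood. The formula of \cite{LM} was extended to partial asymmetry in \cite{GLMV} and derived from a $Q$-operator in \cite{LP}. It was related to decoupled Bethe equations in \cite{CN}, which also give the spectral gaps \cite{GP}. Recently Liao, Yang and Zhang \cite{LYZ} diagonalized the deformed generator of the open TASEP, computed its law at finite time, and constructed its scaling limit.

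Less is known when several species share the lattice. The basic example has second class particles that cannot cross the boundaries \cite{Arita,ALS,SY}. The reservoirs treat such a particle neither as an ordinary particle nor as a hole, so that no identification of species leads back to the ordinary open TASEP. For this model and its versions with many colours, the steady state and the mean currents have been studied in detail \cite{Arita,ALS,CGGW,AR,MV}. Spectral equations for open models with two species were constructed in \cite{ZWG}. Exact current fluctuations with a second species are known on a ring, for example with one defect particle \cite{DE,Prolhac25}. For the open multispecies TASEP we know of no published formula for a cumulant beyond the mean.

In this work we determine all the joint cumulants of the currents in that model, for any number of colours and with defects of arbitrary rates (Theorem~\ref{th:main}). We then find their behaviour in large systems (Theorem~\ref{th:large}). Both theorems are proved in full. The idea is to unfold the segment into a loop, along which a particle travels to the right and comes back as a hole. On this loop particles and holes scatter without reflection, and a coordinate Bethe Ansatz applies.

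Two ingredients are borrowed. The form of the answer, a nonlinear integral equation with an expansion over trees, follows the solutions for one partially asymmetric species on a ring \cite{Prolhac10} and on a segment \cite{GLMV}. The colours are handled by the nested Bethe Ansatz, as on a ring \cite{Cantini,AKSS}; we prove the version that we need.

Section~\ref{sec:model} defines the model. Section~\ref{sec:results} states the results, first for one colour, then in general, then for large systems. Section~\ref{sec:proof} proves the exact formula, and section~\ref{sec:disc} lists some open questions. The formula of \cite{LM} is recovered in appendix~\ref{app:LM}, and the large $L$ limits are derived in appendix~\ref{app:large}.

\section{Definition of the model and basic properties}
\label{sec:model}

Each of the $L$ sites carries one letter. It is a particle $\sP_k$ or a hole $\sH_k$ of colour $k\in\{1,\dots,K\}$, or one of the $r\ge0$ defects $\sA_1,\dots,\sA_r$, which are numbered from left to right. Neighbouring letters are exchanged according to
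\begin{equation}
\begin{aligned}
&\sP_k\sH_l\xrightarrow{\ 1\ }\sH_l\sP_k\quad(\text{all }k,l),\qquad
\sP_k\sP_l\xrightarrow{\ 1\ }\sP_l\sP_k,\quad
\sH_l\sH_k\xrightarrow{\ 1\ }\sH_k\sH_l\quad(k<l),\\
&\sP_k\sA_j\xrightarrow{\ \beta_j\ }\sA_j\sP_k,\qquad
\sA_j\sH_k\xrightarrow{\ \alpha_j\ }\sH_k\sA_j .
\end{aligned}
\end{equation}
At site $1$ a hole $\sH_k$ becomes $\sP_k$ at rate $\alpha$ (an \emph{entry}). At site $L$ a particle $\sP_k$ becomes $\sH_k$ at rate $\beta$ (an \emph{exit}). All rates are positive. Particles and holes will be called \emph{mobile} letters. The number $\nu_k\ge1$ of mobile letters of colour $k$ is conserved, and we set
\[
n_k=\nu_1+\dots+\nu_k,\qquad n_0=0,\qquad n=n_K=L-r .
\]
The ordinary open TASEP is the case $K=1$, $r=0$. Defects with $\alpha_j=\beta_j=1$ are second class particles. With such defects, $K=1$ is the semipermeable model of \cite{Arita,ALS}, and general $K$ is the totally asymmetric case of the model of \cite{CGGW,AR}. Semipermeable models with other defect rates appear in \cite{ALS2}.

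The chain is irreducible. Let $\mathcal S$ be the set of configurations of the form $\sP\cdots\sP\sA\cdots\sA$. Starting anywhere, perform the moves $\sP\sH\to\sH\sP$, $\sP\sA\to\sA\sP$, $\sA\sH\to\sH\sA$ and exits for as long as possible. This leads to $\sH\cdots\sH\sA\cdots\sA$, from which $n$ entries, each followed by exchanges $\sP\sH\to\sH\sP$, lead to $\mathcal S$. Undoing the same four moves for as long as possible also ends in $\mathcal S$, so every configuration is accessible from $\mathcal S$. Within $\mathcal S$ the rightmost particle can make a round trip and reappear at site $1$. The colours can therefore be rotated and can perform all the moves of the multispecies TASEP on a ring, which is irreducible.

We list the boundary and defect rates in the order in which a letter meets them during a round trip, and collect them in one polynomial:
\begin{equation}
(c_0,\dots,c_{2r+1})=(\beta_1,\dots,\beta_r,\beta,\alpha_r,\dots,\alpha_1,\alpha),\qquad
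p(w)=\prod_{\theta=0}^{2r+1}\Bigl(1-\frac{w}{c_\theta}\Bigr).
\label{eq:p}
\end{equation}

For $K=1$ and second class particles, the phase diagram is known \cite{Arita,ALS}. Let $n/2L\to\rho\le 1/2$. The mean current tends to $\alpha(1-\alpha)$ in the low density phase $\alpha<\min(\beta,\rho)$, to $\beta(1-\beta)$ in the high density phase $\beta<\min(\alpha,\rho)$, and to $\rho(1-\rho)$ in the maximal current phase $\alpha,\beta>\rho$. The first two phases meet on the shock line $\alpha=\beta<\rho$.

\section{Fluctuations of the currents}
\label{sec:results}

\subsection{Statement of the problem}

Let $N_t^{(k)}$ be the number of entries of colour at most $k$ up to time $t$. We want to calculate
\begin{equation}
E(\gamma)=\lim_{t\to\infty}\frac1t\log\Bigl\langle\exp\sum_{k=1}^K\gamma_kN_t^{(k)}\Bigr\rangle,\qquad\gamma=(\gamma_1,\dots,\gamma_K).
\end{equation}
Its derivatives at $\gamma=0$ are the joint cumulants per unit time. The first derivatives are the mean currents $J_k$, and the second derivatives form the covariance matrix $\Delta_{jk}$. For $K=1$ we write $E_m$ for the $m$-th cumulant.

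Throughout, $x=x(w)=w(1-w)$, and contour integrals are taken with the measure $dw/2\pi i$, which we omit.

\subsection{The case of one colour}

Let $K=1$, take a circle around $0$ of radius smaller than $1/2$ and than all the $c_\theta$, and put
\[
F(w)=\frac{1-2w}{w^n(1-w)^n\,p(w)} .
\]
For a small parameter $B$, the equation
\begin{equation}
W(w)=-\log\Bigl[1-BF(w)\exp\oint\frac{W(v)}{1-v-w}\Bigr]
\label{eq:W1}
\end{equation}
determines $W$ as a power series in $B$. The generating function is then given by
\begin{equation}
\gamma=-\oint\frac{W}{x},\qquad E=-\oint W .
\end{equation}
Equivalently, $E=-(s_1+\dots+s_n)$, where the $s_i$ are small roots of the Bethe equations
\begin{equation}
s_i^{\,n}\,p(s_i)\prod_{j\ne i}(1-s_i-s_j)=B=(-1)^{n-1}e^{\gamma}s_1\cdots s_n .
\end{equation}
For $n=1$ this reads $p(-E)=e^\gamma$, as it should for a single walker on a cycle with rates $c_\theta$. For $r=0$ the kernel can be removed from (\ref{eq:W1}), and the formula of \cite{LM} results (appendix~\ref{app:LM}).

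\subsection{The general case}

Choose counterclockwise circles $\Gamma_k=\{|w|=R_k\}$ with $0<R_1<\dots<R_K<\min(1/2,c_0,\dots,c_{2r+1})$, and write $\oint_k$ for the integral along $\Gamma_k$. Define
\begin{equation}
F_k(w)=\frac{1-2w}{w^{n_k}(1-w)^{2n-n_k}\,p(w)},\qquad
\Lambda_{jk}(v,w)=\frac1{1-v-w}+\frac{\sgn(k-j)}{w-v},
\label{eq:F}
\end{equation}
where the last term is absent for $j=k$.

\begin{theorem}\label{th:main}
For small $B=(B_1,\dots,B_K)$, the equations
\begin{equation}
W_k(w)=-\log\bigl[1-B_kF_k(w)e^{X_k(w)}\bigr],\qquad
X_k(w)=\sum_{j=1}^K\oint_j\Lambda_{jk}(v,w)W_j(v),\qquad w\in\Gamma_k,
\label{eq:W}
\end{equation}
have a unique small solution, which is analytic in $B$. The formulae
\begin{equation}
\gamma_k=-\oint_k\frac{W_k}{x},\qquad E=-\sum_{k=1}^K\oint_kW_k
\label{eq:param}
\end{equation}
parametrize the function $E(\gamma)$ on a neighbourhood of $\gamma=0$.
\end{theorem}

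The solution can be written down. For bounded functions $h_k$,
\begin{equation}
\sum_k\oint_kh_kW_k=\sum_{q\ge1}\frac1{q!}\sum_{\substack{1\le k_1,\dots,k_q\le K\\ m_1,\dots,m_q\ge1}}
\oint_{k_1}\!\!\cdots\oint_{k_q}
\Bigl(\sum_{i}m_ih_{k_i}(w_i)\Bigr)
\prod_{i}\frac{\bigl(B_{k_i}F_{k_i}(w_i)\bigr)^{m_i}}{m_i^2}
\sum_{T}\prod_{\{i,j\}\in T}m_im_j\Lambda_{k_ik_j}(w_i,w_j),
\label{eq:tree}
\end{equation}
where $T$ runs over the trees with vertices $1,\dots,q$. Every coefficient of $\gamma_k$ and $E$ is thus a finite sum of residues of rational functions. Eliminating $B$ gives the cumulants to any order.

At first order $\gamma_k\simeq-Z_kB_k$, and
\begin{equation}
Z_k=\oint_k\frac{F_k}{x},\qquad J_k=\frac1{Z_k}\oint_kF_k .
\end{equation}
With $\eta_k=1-J_k/x$ we have $E-\sum_kJ_k\gamma_k=-\sum_k\oint_k\eta_kW_k$, and the second order gives
\begin{equation}
\Delta_{jk}=-\frac1{Z_jZ_k}\Bigl[\delta_{jk}\oint_kF_k^2\,\eta_k+\oint_j\oint_kF_j(v)F_k(w)\Lambda_{jk}(v,w)\bigl(\eta_j(v)+\eta_k(w)\bigr)\Bigr].
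\label{eq:cov}
\end{equation}

As an example, take $L=K=2$, $r=0$ and $\alpha=\beta=1$. The eight eigenvalue equations can be reduced by hand to
\[
(1+E)^2(2+E)^2=e^{\gamma_1+\gamma_2}+e^{\gamma_1/2+\gamma_2}(3+2E).
\]
Expanding gives $J_1=1/4$, $J_2=2/5$, $\Delta_{12}=2/25$ and $\Delta_{22}=18/125$. The residues above give the same values, with $Z_1=4$ and $Z_2=5$.

The rates enter (\ref{eq:W}) only through $p$. Since $E$ is real analytic on $\mathbb R^K$, we obtain a symmetry that is not apparent in the rules: \emph{for all real $\gamma$, the function $E(\gamma)$ is invariant under every permutation of the $2r+2$ rates $\alpha,\beta,\alpha_j,\beta_j$.} For instance, the entry rate can be traded for the rate at which particles pass a given defect, without changing any cumulant.

\subsection{Large systems}

We now take the defects to be second class particles and let $L\to\infty$, with $\alpha$, $\beta$ and $K$ fixed and $n_k/2L\to\rho_k>0$. We write $\Li_a(b)=\sum_{m\ge1}b^m/m^a$.

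\begin{theorem}\label{th:large}
The following limits hold. In (c) and (d) they are uniform for $g$ in a complex neighbourhood of $0$, so that the rescaled cumulants converge too.
\begin{itemize}
\item[(a)] Low density phase. Let $K=1$ and $\alpha<\min(\beta,\rho_1)$. Each $E_m$ converges exponentially fast to the $m$-th derivative at $0$ of
\begin{equation}
\frac{\alpha(1-\alpha)(e^\gamma-1)}{1-\alpha+\alpha e^\gamma}.
\label{eq:LD}
\end{equation}
The high density phase is obtained by exchanging $\alpha$ and $\beta$.

\item[(b)] Shock line. Let $K=1$, $\alpha=\beta<\rho_1$ and $\ell=(1-2\alpha)L-r$. For $m\ge2$,
\begin{equation}
\frac{E_m}{\ell^{\,m-2}}\to\epsilon_m\,\alpha(1-\alpha)(1-2\alpha),
\end{equation}
where $\epsilon_m$ is the $m$-th derivative of $(\sigma^2-\omega^2)/4$ with respect to $\sigma=\omega\tan(\omega/4)$ at $\sigma=0$.

\item[(c)] Maximal current phase. Let $\rho_1<\dots<\rho_K<\min(\alpha,\beta)$ and $r/\sqrt L\to\infty$. Put $\chi_k=\rho_k(1-\rho_k)$ and $\gamma_k=g_k/(2\sqrt{\pi\chi_kL})$. Then
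\begin{equation}
L^{3/2}\Bigl(E-\sum_kJ_k\gamma_k\Bigr)\to\sum_k\frac{\sqrt{\chi_k}}{4\sqrt\pi}\bigl[\Li_{3/2}(b_k)-\Li_{5/2}(b_k)\bigr],\qquad g_k=-\Li_{3/2}(b_k).
\label{eq:DL}
\end{equation}

\item[(d)] Crossover. Let $\alpha,\beta>1/2$, $(L-n_k)/\sqrt L\to\kappa_k\in(0,\infty)$ and $\gamma_k=g_k/\sqrt L$. Then
\begin{equation}
L^{3/2}\Bigl(E-\frac14\sum_k\gamma_k\Bigr)\to\frac12\sum_k\int_ky^2\,\mathcal W_k(y),\qquad g_k=-2\int_k\mathcal W_k(y).
\label{eq:cross}
\end{equation}
Here $\int_k$ is taken upwards along ${\rm Re}\,y=y_k$ with the measure $dy/2\pi i$, where $y_1>\dots>y_K>0$, and
\begin{equation}
\mathcal W_k(y)=-\log\Bigl[1-b_k\,y\,e^{y^2-2\kappa_ky}\exp\sum_j\int_j\Bigl(\frac1{y+y'}+\frac{\sgn(k-j)}{y'-y}\Bigr)\mathcal W_j(y')\Bigr].
\label{eq:Wlim}
\end{equation}
\end{itemize}
\end{theorem}

The function (\ref{eq:LD}) is the one found in \cite{dGE} for a single species, so the second class particles do not affect the low density phase. On the shock line they shorten the effective length from $L$ to $L-r/(1-2\alpha)$. The first coefficients are $\epsilon_2=2/3$ and $\epsilon_3=-1/30$, in agreement with \cite{LM} for $r=0$.

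The maximal current phase changes more deeply. The $k$-th term of (\ref{eq:DL}) is the scaling function of Derrida and Lebowitz \cite{DL} for a TASEP with $n_k$ particles on a \emph{ring} of $2L$ sites. The mixed cumulants vanish on this scale.

The passage from open to periodic behaviour takes place at $r\simeq\kappa\sqrt L$. For $K=1$, part (d) gives the diffusion constant in closed form:
\begin{equation}
\sqrt L\,\Delta\to\mathcal D(\kappa)=\frac3{32\kappa}+\frac{\sqrt{2\pi}\,(4\kappa^2-3)}{128\,\kappa^2}\Bigl[1-e^{2\kappa^2}\operatorname{erfc}(\sqrt2\,\kappa)\Bigr].
\label{eq:D}
\end{equation}
As $\kappa\to0$ the poles cancel and $\mathcal D\to3\sqrt{2\pi}/64$, the value for the ordinary open TASEP \cite{DEM,LM}. As $\kappa\to\infty$ we find $\mathcal D\to\sqrt{2\pi}/32$, the value for the half-filled ring of $2L$ sites. A vanishing density of second class particles can therefore remove one third of the variance of the current.

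\section{Derivation of the exact formula}
\label{sec:proof}

\subsection{General setup}

An entry of colour $k$ receives the weight $z_k=\exp(\gamma_k+\dots+\gamma_K)$. Define the deformed generator by
\[
(\mathcal L_\gamma\psi)(\cC)=\sum_{\cC'}{\rm rate}(\cC\to\cC')\,\bigl[z(\cC,\cC')\psi(\cC')-\psi(\cC)\bigr],
\]
where $z(\cC,\cC')=z_k$ for an entry of colour $k$, and $z(\cC,\cC')=1$ for any other move. The average of $\exp\sum_k\gamma_kN_t^{(k)}$, starting from $\cC$, is $(e^{t\mathcal L_\gamma}1)(\cC)$. By irreducibility and the Perron--Frobenius theorem, $E(\gamma)$ is the dominant eigenvalue of $\mathcal L_\gamma$. It is simple, hence real analytic, and for small $\gamma$ it is the only eigenvalue close to $0$.

It therefore suffices to show that (\ref{eq:param}) gives \emph{an} eigenvalue of $\mathcal L_\gamma$. We first extract Bethe roots from the $W_k$, and then build an eigenvector from these roots.

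\subsection{Solution of the integral equations}
\label{sec:fixed}

Let $\varepsilon=1/(8K)$ and suppose that, for all $j,k$ and all $w\in\Gamma_k$,
\begin{equation}
|B_kF_k(w)|\le\varepsilon,\qquad\int_{\Gamma_j}|B_jF_j(v)\Lambda_{jk}(v,w)|\,\frac{|dv|}{2\pi}\le\varepsilon .
\label{eq:small}
\end{equation}
Write $W_k=B_kF_kY_k$. If $\sup|Y_j|\le2$ for all $j$, then $|X_k|\le1/4$. The new value of $Y_k$ given by (\ref{eq:W}), and its derivative with respect to $X_k$, are both bounded by $e^{1/4}/(1-e^{1/4}/8)<2$. Thus (\ref{eq:W}) is a contraction of this ball. Its fixed point is analytic in $B$ and satisfies $|W_k|\le2|B_kF_k|$.

Now expand $W_k=\sum_m(B_kF_k)^me^{mX_k}/m$, expand the exponentials, and iterate. This produces rooted trees in which a vertex of weight $m$ with $d$ children carries the factor $m^{d-1}(B_kF_k)^m$, and each edge carries a kernel. Summing over the position of the root gives (\ref{eq:tree}). The estimate above still holds when every term is replaced by its modulus, so the series converges absolutely.

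Using $x$ as the integration variable, $Z_k$ is the coefficient of $x^{n_k}$ in $(1-w)^{-2(n-n_k)}/p(w)$, with $w=(1-\sqrt{1-4x})/2$. All these coefficients are positive. Hence $B\mapsto\gamma$ is invertible near $0$.

\subsection{The Bethe roots}

By (\ref{eq:W}), $W_k$ is analytic near $\Gamma_k$. Split its Laurent series as $W_k=W_k^++W_k^-$, with $W_k^+$ analytic inside $\Gamma_k$, and $W_k^-$ analytic outside and zero at infinity. Cauchy's formula gives
\[
X_k(w)=\sum_{j<k}W_j^-(w)+\sum_{j>k}W_j^+(w)+\sum_jW_j^-(1-w).
\]
For $0\le k\le K$ define
\[
S_k(w)=w^{n_k}\exp\Bigl(-\sum_{j\le k}W_j^-(w)\Bigr),\qquad
G_k(w)=\frac{(1-w)^{2n-n_k}p(w)}{1-2w}\exp\Bigl(-\sum_{j>k}W_j^+(w)-\sum_jW_j^-(1-w)\Bigr).
\]
Here $S_0=1$, and $S_k$ is analytic on and outside $\Gamma_k$. Both $G_{k-1}$ and $G_k$ are analytic and nonzero on and inside $\Gamma_k$. Since $F_ke^{X_k}=1/(w^{\nu_k}S_{k-1}G_k)$, exponentiating (\ref{eq:W}) yields
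\begin{equation}
w^{\nu_k}S_{k-1}(w)G_k(w)-B_k=\frac{S_k(w)G_{k-1}(w)}{(1-w)^{\nu_k}}\qquad\text{on }\Gamma_k .
\label{eq:TQ}
\end{equation}
If $S_{k-1}$ is a polynomial, this relation continues $S_k$ analytically inside $\Gamma_k$. By induction, $S_k$ is a monic polynomial of degree $n_k$, with all its zeros inside $\Gamma_k$, and (\ref{eq:TQ}) holds in the whole disc. We call these zeros the \emph{roots of level $k$}.

From (\ref{eq:param}),
\[
\log\frac{G_{k-1}(0)}{S_{k-1}(1)}=-\sum_{j\ge k}\bigl[W_j^+(0)+W_j^-(1)\bigr]=-\sum_{j\ge k}\oint_j\frac{W_j}{x}=\log z_k .
\]
Evaluate (\ref{eq:TQ}) at $0$, at a root $s$ of level $k$, and at a root $u$ of level $k-1$. We obtain
\begin{equation}
B_k=-z_kS_{k-1}(1)S_k(0),\qquad
s^{\nu_k}S_{k-1}(s)G_k(s)=B_k,\qquad
S_k(u)G_{k-1}(u)=-B_k(1-u)^{\nu_k}.
\label{eq:BAE}
\end{equation}
Let $s_1,\dots,s_n$ be the roots of level $K$. The identity $G_K(w)=p(w)S_K(1-w)/(1-2w)$ and the expansion of $S_K$ at infinity give
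\begin{equation}
G_K(s_a)=p(s_a)\prod_{b\ne a}(1-s_a-s_b),\qquad\sum_as_a=\sum_k\oint_kW_k .
\label{eq:top}
\end{equation}

The coefficients of $S_k$ are analytic in $B$, and $S_k=w^{n_k}$ at $B=0$. If $B_k$ is the only nonzero parameter, the roots of level $k$ solve $w^{n_k}G_k(w)=B_k$ and are simple when $B_k$ is small. So no discriminant vanishes identically. Until the last step we assume that $B$ is generic, meaning that all $B_k\ne0$ and that the roots of each level are distinct. By (\ref{eq:BAE}), consecutive levels then have no root in common.

\subsection{The colour amplitudes}

Fix $k$, put $N=n_k$ and $N'=n_{k-1}$, and let $s=(s_1,\dots,s_N)$ and $u=(u_1,\dots,u_{N'})$ be variables of levels $k$ and $k-1$. Let $\tau=(\tau_1,\dots,\tau_N)$ be a word with $\nu_j$ letters $j$ for each $j\le k$. Let $a_1<\dots<a_{N'}$ be the positions of the letters smaller than $k$, and $\tau'$ the word that they form. Let $d_b$ be the number of letters $k$ in positions less than $b$. Starting from $\Phi^{(0)}=1$, define
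\begin{equation}
U_\tau(s,u)=\prod_{b=1}^Ns_b^{d_b}\prod_{c=1}^{N'}\Bigl[(1-u_c)^{d_{a_c}}\prod_{b>a_c}(s_b-u_c)\Bigr],\qquad
\Phi^{(k)}_\tau(s)=\frac1{V(s)}\sum_{\sigma}U_\tau(s,u_\sigma)\,\Phi^{(k-1)}_{\tau'}(u_\sigma).
\end{equation}
Here $V(s)=\prod_{a<b}(s_b-s_a)$, and $u_\sigma$ runs over the orderings of $u$. The function $\Phi^{(k)}$ is symmetric in the variables of each lower level, which we do not display.

Set $(M_a\Phi)_\tau=\Phi_{\tilde\tau}-\Phi_\tau$ if $\tau_a<\tau_{a+1}$, where $\tilde\tau$ has these two letters exchanged, and $(M_a\Phi)_\tau=0$ otherwise. A hat denotes the cyclic shift, $\hat s=(s_N,s_1,\dots,s_{N-1})$.

\begin{lemma}\label{lem}
(i) $(s_a+M_a)\Phi^{(k)}$ is antisymmetric in $s_a,s_{a+1}$.

(ii) If the variables of every level are the roots of that level, in any order, then $G_k(s_N)\Phi^{(k)}_\tau(s)=z_{\tau_N}\Phi^{(k)}_{\hat\tau}(\hat s)$.

(iii) For any polynomial $h$, the sum $\sum_\sigma h(s_\sigma)\Phi^{(k)}_\tau(s_\sigma)$ is a polynomial in the variables of all levels, whose value at the origin is $h(0)$.
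\end{lemma}

\noindent\emph{Proof.} We use induction on $k$.

(i) We must show that $(s_a+M_a)V\Phi^{(k)}$ is symmetric in $s_a,s_{a+1}$. Below, $Y$ denotes a factor with this symmetry. There are three cases.

If $\tau_a=k$, then $M_a$ gives zero and $U_\tau=s_{a+1}Y$. Hence $s_aU_\tau$ is symmetric.

If $\tau_a<k=\tau_{a+1}$, write $a=a_c$. Then $U_\tau=(s_{a+1}-u_c)Y$ and $U_{\tilde\tau}=s_{a+1}(1-u_c)Y$, while $\tilde\tau'=\tau'$. The combination
\[
(s_a-1)U_\tau+U_{\tilde\tau}=\bigl[s_as_{a+1}-u_c(s_a+s_{a+1})+u_c\bigr]Y
\]
is symmetric.

If $\tau_a,\tau_{a+1}<k$, write $a=a_c$ and $a+1=a_{c+1}$. Then $U_\tau=(s_{a+1}-u_c)Y$, where $Y$ is also symmetric in $u_c,u_{c+1}$. The operator $M_a$ acts as $M_c$ on $\Phi^{(k-1)}$. We have
\[
(s_a+M_c)(s_{a+1}-u_c)-(s_{a+1}+M_c)(s_a-u_c)=(s_{a+1}-s_a)(u_c+M_c).
\]
By induction $Y(u_c+M_c)\Phi^{(k-1)}$ is antisymmetric in $u_c,u_{c+1}$, so its sum over the orderings of $u$ vanishes.

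(ii) Note that $V(\hat s)=(-1)^{N-1}V(s)$. Let $U^\circ$ be the product $U$ formed with the word $(\tau_1,\dots,\tau_{N-1})$.

If $\tau_N=k$, then $\hat\tau$ and $\tau$ have the same subword $\tau'$, and
\[
U_\tau(s,u)=s_N^{\nu_k-1}S_{k-1}(s_N)\,U^\circ,\qquad U_{\hat\tau}(\hat s,u)=S_{k-1}(1)\,s_1\cdots s_{N-1}\,U^\circ .
\]
The first two equations (\ref{eq:BAE}) give $G_k(s_N)U_\tau(s,u)=(-1)^{N-1}z_kU_{\hat\tau}(\hat s,u)$, which proves the claim.

If $\tau_N<k$, write $u_*=u_{N'}$. Then
\[
U_\tau(s,u)=\frac{s_N^{\nu_k}S_{k-1}(s_N)(1-u_*)^{\nu_k}}{s_N-u_*}\,U^\circ,\qquad U_{\hat\tau}(\hat s,\hat u)=\prod_{b<N}(s_b-u_*)\,U^\circ .
\]
The last two equations (\ref{eq:BAE}) give
\[
G_k(s_N)U_\tau(s,u)=\frac{S_k(u_*)G_{k-1}(u_*)}{u_*-s_N}\,U^\circ=(-1)^{N-1}G_{k-1}(u_*)\,U_{\hat\tau}(\hat s,\hat u).
\]
Multiply by $\Phi^{(k-1)}_{\tau'}(u)$, apply (ii) at level $k-1$, and sum over the orderings of $u$.

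(iii) By induction $V\Phi^{(k)}_\tau$ is a polynomial. When the variables of the lower levels vanish, it equals $U_\tau(s,0)=\prod_bs_b^{b-1}$. The sum in (iii) is an antisymmetric polynomial divided by $V$, hence a polynomial. Only the constant term of $h$ contributes at the origin, and the antisymmetrization of $\prod_bs_b^{b-1}$ is $V$. \hfill$\square$

\subsection{Unfolding and the eigenvector}

Number the mobile letters of a configuration $\cC$ from $1$ to $n$, taking first the particles from left to right and then the holes from right to left. Let $\tau(\cC)$ be the word of their colours. If letter $a$ has $j$ defects on its left, put $\theta_a=j$ for a particle and $\theta_a=2r+1-j$ for a hole. By (\ref{eq:p}), the next defect or boundary that it meets is crossed at rate $c_{\theta_a}$. Let $I(\cC)$ be the set of pairs $a<b$ such that letter $b$ stands to the left of letter $a$. Define
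\begin{equation}
\Xi_\cC(s)=\prod_{a=1}^n\prod_{\theta<\theta_a}\Bigl(1-\frac{s_a}{c_\theta}\Bigr)\prod_{(a,b)\in I(\cC)}(1-s_a-s_b),\qquad
\psi(\cC)=\sum_\sigma\Xi_\cC(s_\sigma)\,\Phi^{(K)}_{\tau(\cC)}(s_\sigma),
\label{eq:psi}
\end{equation}
where the variables of each level are the roots of that level.

Consider what lies immediately ahead of letter $a$, that is, to the right of a particle or to the left of a hole. We show that in each case the corresponding term of $\mathcal L_\gamma\psi$ amounts to inserting a factor $-s_a$ in the sum (\ref{eq:psi}).

\begin{itemize}
\item \emph{A defect or the right boundary.} The move raises $\theta_a$ by one, and changes neither the numbering nor $I$ nor $\tau$. It inserts $c_{\theta_a}[(1-s_a/c_{\theta_a})-1]=-s_a$.

\item \emph{A letter moving in the opposite direction.} A particle $a$ and a hole $b>a$ face each other. Their exchange adds $(a,b)$ to $I$ and changes nothing else. It inserts $(1-s_a-s_b)-1=-s_a-s_b$, which accounts for both letters.

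\item \emph{A letter moving in the same direction.} This is letter $a+1$, and $\Xi_\cC$ is symmetric in $s_a,s_{a+1}$. The exchange takes place if $\tau_a<\tau_{a+1}$ and affects only the colours. Whether or not it is allowed, the contribution is obtained by applying $M_a$ to $\Phi^{(K)}$. By Lemma~\ref{lem}(i), $M_a$ can be replaced by $-s_a$ in the sum.

\item \emph{The left boundary.} Then $a=n$, $\theta_n=2r+1$, and $(b,n)\in I$ for all $b<n$. After the entry, in the configuration $\cC'$, this letter has number $1$, has $\theta=0$, and belongs to no pair of $I$. Hence $\tau(\cC')=\hat\tau$ and, by (\ref{eq:top}),
\[
(1-s_n/\alpha)\,\Xi_\cC(s)=G_K(s_n)\,\Xi_{\cC'}(\hat s).
\]
By Lemma~\ref{lem}(ii), $z_{\tau_n}\psi(\cC')$ is the sum (\ref{eq:psi}) with $1-s_n/\alpha$ inserted. The move therefore inserts $-s_n$.
\end{itemize}

Every possible move and every mobile letter has been counted once. Thus
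\[
\mathcal L_\gamma\psi=-(s_1+\dots+s_n)\,\psi .
\]
By Lemma~\ref{lem}(iii), $\psi(\cC)$ is a polynomial in the roots, symmetric within each level. It is therefore analytic in $B$, and it equals $1$ at $B=0$. So the eigenvalue equation extends from generic $B$ to all small $B$, with $\psi\ne0$. By (\ref{eq:top}) the eigenvalue is $-\sum_k\oint_kW_k$. It tends to $0$ with $B$, so it is $E(\gamma)$. This proves Theorem~\ref{th:main}.

\section{Discussion}
\label{sec:disc}

The parametric formula of Lazarescu and Mallick is the first member of a family that covers any number of colours and of trapped defects. The defects enter through the polynomial $p$, and the colours through the second term of the kernel (\ref{eq:F}). In the unfolded picture, the two ends of the segment and the two sides of each defect play the same role, which explains the symmetry in the rates.

This picture also suggests why a ring appears in (\ref{eq:DL}). The scattering of particles on holes is carried by the kernel $1/(1-v-w)$. The roots that matter lie at a distance of order $r/L$ from $w=1/2$ and spread over a width of order $L^{-1/2}$. For $r\gg\sqrt L$ the kernel is negligible, and only the loop of length $2L$ remains.

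Some questions are left open. We have constructed only the dominant eigenvector, and we do not claim that the Bethe equations give the whole spectrum. Such a result would be the first step towards a multispecies version of the finite-time formulae of \cite{LYZ}. Theorem~\ref{th:large} concerns the cumulants and the neighbourhood of $\gamma=0$, and it does not treat the lines where $\min(\alpha,\beta)=\rho_k$. We have taken the limit $\kappa\to0$ of the crossover only for the variance. Finally, with partial asymmetry the letters can move backwards along the loop, and the construction (\ref{eq:psi}) does not apply as it stands.

\appendix

\section{The formula of Lazarescu and Mallick}
\label{app:LM}

Let $K=1$, $r=0$ and $S=S_1$. Assume $\alpha,\beta\ne1/2$ and $\alpha+\beta\ne1$. Equation (\ref{eq:TQ}) becomes
\begin{equation}
w^Lp(w)S(1-w)-B(1-2w)=S(w)Q(1-w),
\label{eq:SQ}
\end{equation}
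where $Q(1-w)=(1-2w)G_0(w)/(1-w)^L$. This function is regular at the zeros of $S$, so $Q$ is a polynomial of degree $L+2$. Moreover $Q(1)=G_0(0)=e^\gamma$. At $B=0$ it reduces to $Q_0(w)=w^Lp(1-w)$.

Add to (\ref{eq:SQ}) its image under $w\to1-w$:
\[
S(1-w)\bigl[w^Lp(w)-Q(w)\bigr]=S(w)\bigl[Q(1-w)-(1-w)^Lp(1-w)\bigr].
\]
As $S(w)$ and $S(1-w)$ are coprime, $w^Lp(w)-Q(w)=\Omega(w)S(w)$, where $\Omega$ has degree at most $2$ and $\Omega(1-w)=-\Omega(w)$. Hence $\Omega=(1-2w)R(B)$, with $R(0)=(\alpha+\beta-1)/\alpha\beta\ne0$. Substituting back in (\ref{eq:SQ}) gives
\[
Q(w)Q(1-w)=x^Lp(w)p(1-w)\bigl[1-\tilde B\tilde F(w)\bigr],\qquad\tilde B=BR(B),\qquad\tilde F=-\frac{(1-2w)^2}{x^Lp(w)p(1-w)} .
\]
Let $\tilde W=-\log(1-\tilde B\tilde F)$, and integrate around the zeros $0$, $1-\alpha$, $1-\beta$ of $Q_0$. By the argument principle, $\oint\varphi'\tilde W$ is the sum of $\varphi$ over the zeros of $Q$ minus its sum over the zeros of $Q_0$.

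The two leading coefficients of (\ref{eq:SQ}) show that $Q$ and $Q_0$ have the same leading coefficient, and that the sums of their zeros differ by $2\sum_as_a=-2E$. Taking $\varphi=w$ and $\varphi=\log(1-w)$, we get $E=-\frac12\oint\tilde W$ and $\gamma=-\oint\tilde W/(1-w)$. Since $\tilde F$ is invariant under $w\to1-w$ and vanishes at infinity, $\oint\tilde F^m/(1-w)=\oint\tilde F^m/w$. Thus $\gamma=-\frac12\oint\tilde W/x$.

Finally put $z=w/(1-w)$, $a=(1-\alpha)/\alpha$ and $b=(1-\beta)/\beta$. Then
\[
\gamma=-\sum_{m\ge1}\frac{\tilde B^m}{2m}\oint\frac{\tilde F^m}{z},\qquad
E=-\sum_{m\ge1}\frac{\tilde B^m}{2m}\oint\frac{\tilde F^m}{(1+z)^2},\qquad
\tilde F=\frac{-(1+z)^{2L}(1-z^2)^2}{z^L(1-az)(z-a)(1-bz)(z-b)},
\]
where the integrals are now in $z$, around $0$, $a$ and $b$. This is the formula of \cite{LM}.

\section{Proof of Theorem~\ref{th:large}}
\label{app:large}

With second class particles,
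\[
F_k(w)=\frac{1-2w}{w^{n_k}(1-w)^{2L-n_k}(1-w/\alpha)(1-w/\beta)} .
\]
In each term of (\ref{eq:tree}), the circles can be opened into upward lines ${\rm Re}\,w=a_k$, for any $0<a_1<\dots<a_K<\min(1/2,\alpha,\beta)$. The estimates of section~\ref{sec:fixed} apply equally on these lines.

We shall use one remark repeatedly. Suppose that the rescaled $\gamma$ and $E$ converge uniformly on a fixed polydisc in the rescaled parameters $b_k$, and that the limit of the rescaled $\gamma$ has an invertible Jacobian at $0$. Then the rescaled function $E(\gamma)$ converges uniformly near $0$, with all its derivatives.

\subsection{Low density phase and shock line}

Put $\chi=\alpha(1-\alpha)$, $\ell=n-2\alpha L=(1-2\alpha)L-r$ and $\lambda=\alpha^{-n}(1-\alpha)^{n-2L}$. The number $\ell$ is positive and of order $L$. Choose $a$ with $\alpha<a<\rho_1$, and with $a<\beta$ in case (a). Move each contour to the line ${\rm Re}\,w=a$. This leaves behind a clockwise circle around $\alpha$, which we take to be $w=\alpha+\chi\xi/\ell$ with $|\xi|=1$.

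The function $w^{-n}(1-w)^{n-2L}$ decreases on $(0,n/2L)$, and on a vertical line its modulus is largest on the real axis. So the supremum and the integral of $|F|$ on the line are $O(\lambda e^{-cL})$ for some $c>0$. On the circle $|F|=O(L^2\lambda)$, and the kernel is bounded throughout. The residue at $\alpha$ shows that $Z_1$ is of order $\lambda$ in case (a) and $L\lambda$ in case (b).

Each cumulant is a fixed polynomial in the coefficients of $B^m$ in $\gamma$ and $E$, divided by $Z_1^m$. These ratios grow at most as powers of $L$. Dropping all the terms of (\ref{eq:tree}) that involve the line therefore changes each cumulant by an exponentially small amount.

What remains is equation (\ref{eq:W1}) on the clockwise circle. Inside this circle, $1-BFe^X$ has a pole at $\alpha$, simple in case (a) and double in case (b). For small $B$ it has the same number of zeros $w_i$. The argument principle gives
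\[
E=\sum_i(w_i-\alpha),\qquad\gamma=\sum_i\log\frac{w_i(1-\alpha)}{\alpha(1-w_i)} .
\]
In case (a), eliminating $w_1$ yields (\ref{eq:LD}).

In case (b), after rescaling $B$ we have $BF\to b\,e^{-\xi}/\xi^2$ on the circle, and $X=O(1/L)$. The rescaled zeros tend to the two small roots $\xi_1,\xi_2$ of $\xi^2e^\xi=b$. Taylor expansion at $\alpha$ gives, uniformly for small $b$,
\[
\ell\gamma\to\sigma=\xi_1+\xi_2=-b+O(b^2),\qquad\ell^2(E-\chi\gamma)\to\tfrac12\chi(1-2\alpha)(\xi_1^2+\xi_2^2).
\]
Put $\xi_1-\xi_2=i\omega$. The relation $\xi_1e^{\xi_1/2}=-\xi_2e^{\xi_2/2}$ becomes $\sigma=\omega\tan(\omega/4)$, and $\xi_1^2+\xi_2^2=(\sigma^2-\omega^2)/2$. This proves (b).

\subsection{Maximal current phase}

Take $a_k=n_k/2L$, $x_k=a_k(1-a_k)$ and $\delta_k=1-2a_k\ge r/L$. Put $w=a_k+iy\sqrt{x_k/L}$ and $B_k=b_k/F_k(a_k)$. We have
\begin{equation}
\frac{F_k'}{F_k}=\frac{2L(w-a_k)}{x}+h(w),\qquad h(w)=-\frac2{1-2w}+\frac1{\alpha-w}+\frac1{\beta-w}.
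\label{eq:logder}
\end{equation}
Since $\delta_k\sqrt L\to\infty$, the ratio $F_k(w)/F_k(a_k)$ tends to $e^{-y^2}$. Its modulus is at most $(1+|y|)(1+y^2/L)^{-n_k/2}\le C(1+|y|)^{-5}$ for large $L$. The kernels satisfy $|\Lambda_{jk}|\le C/\delta_k$ and $|\partial_w\Lambda_{jk}|\le C/\delta_k^2$.

Hence (\ref{eq:small}) holds on a fixed polydisc in $b$, and $X_k=O(\sqrt L/r)\to0$. It follows that $W_k\to-\log(1-b_ke^{-y^2})$, with dominated convergence, and that $2\sqrt{\pi\chi_kL}\,\gamma_k\to-\Li_{3/2}(b_k)$.

Next, $x-x_k=\delta_k(w-a_k)-(w-a_k)^2$, so that
\begin{equation}
E-\sum_kx_k\gamma_k=\sum_k\oint_kW_k\frac{(w-a_k)^2}{x}-\sum_k\delta_k\oint_kW_k\frac{w-a_k}{x}.
\label{eq:split}
\end{equation}
The $k$-th term of the first sum is $-L^{-3/2}\bigl[\sqrt{\chi_k}\,\Li_{5/2}(b_k)/(4\sqrt\pi)+o(1)\bigr]$.

For the second sum, observe that $W_k\,(F_k'/F_k+X_k')$ is the derivative of $\Li_2(B_kF_ke^{X_k})$, so its integral vanishes. By (\ref{eq:logder}),
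\[
2L\oint_kW_k\frac{w-a_k}{x}=-\oint_kW_k\,(h+X_k').
\]
We have $h(a_k)=O(1/\delta_k)$ and $\oint_kW_k=-x_k\gamma_k+O(1/L)$. Moreover $|h(w)-h(a_k)|+|X_k'(w)|\le C(1+|y|)/(\delta_k^2\sqrt L)$. Therefore
\[
\delta_k\oint_kW_k\frac{w-a_k}{x}=\frac{\delta_kh(a_k)x_k}{2L}\,\gamma_k+O\Bigl(\frac1{\delta_kL^2}\Bigr).
\]
The error is $O(1/rL)=o(L^{-3/2})$, and the main term is linear in $\gamma_k$. Subtracting from (\ref{eq:split}) its linear part in $\gamma$ gives (\ref{eq:DL}).

\subsection{Crossover}

Put $w=\frac12-y/(2\sqrt L)$ with ${\rm Re}\,y=y_k$. Then $x=(1-y^2/L)/4$, and the kernel with its measure becomes exactly the one in (\ref{eq:Wlim}). Up to a constant, which we absorb in $B_k$, the function $F_k$ equals
\[
y\,\Bigl(1-\frac{y^2}L\Bigr)^{-L}\Bigl(\frac{1-y/\sqrt L}{1+y/\sqrt L}\Bigr)^{L-n_k}\frac{(2\alpha-1)(2\beta-1)}{(2\alpha-1+y/\sqrt L)(2\beta-1+y/\sqrt L)} .
\]
This tends to $y\,e^{y^2-2\kappa_ky}$. The last two factors have modulus at most $1$, and $|1-y^2/L|\ge1+(({\rm Im}\,y)^2-y_k^2)/L$, so the whole expression is bounded by $C(1+|y|)^{-5}$. Thus (\ref{eq:small}) holds on a fixed polydisc, and we can pass to the limit term by term in (\ref{eq:tree}). The exact relations
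\[
\sqrt L\,\gamma_k=-2\int_k\frac{W_k}{1-y^2/L},\qquad L^{3/2}\Bigl(E-\frac14\sum_k\gamma_k\Bigr)=\frac12\sum_k\int_k\frac{y^2\,W_k}{1-y^2/L}
\]
give (\ref{eq:cross}). The Jacobian is invertible because $\int y\,e^{y^2-2\kappa y}=\kappa e^{-\kappa^2}/(2\sqrt\pi)\ne0$.

For $K=1$, let $f(y)=y\,e^{(y-\kappa)^2}$. Then $\int f=\kappa/(2\sqrt\pi)$, and $\mu=\int y^2f/\int f=\kappa^2-3/2$. Expanding (\ref{eq:cross}) to second order,
\[
\mathcal D(\kappa)=\frac\pi{\kappa^2}\Bigl[\frac12\int(y^2-\mu)f(y)^2+\iint\frac{(y^2-\mu)f(y)f(y')}{y+y'}\Bigr].
\]
On ${\rm Re}\,y=\kappa$ the weights are Gaussian, and the first term in the bracket is $(4\kappa^2-3)/(64\sqrt{2\pi})$. In the second term, symmetrize in $y,y'$ and integrate over $y-y'$. With $\zeta=(y+y')/2$, this leaves
\[
\frac1{8\pi}\Bigl\langle\zeta^3-\mu\zeta-\frac{4\kappa^2-3}{16\,\zeta}\Bigr\rangle,
\]
where $\zeta=\kappa+i\xi$ and $\xi$ is a centred Gaussian variable of variance $1/4$. Finally $\langle\zeta^3-\mu\zeta\rangle=3\kappa/4$ and
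\[
\langle1/\zeta\rangle=\int_0^\infty e^{-\kappa s-s^2/8}\,ds=\sqrt{2\pi}\,e^{2\kappa^2}\operatorname{erfc}(\sqrt2\,\kappa),
\]
which gives (\ref{eq:D}).

\end{document}
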